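\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[section]
\newtheorem{conj}{Conjecture}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{Quasi-polynomial bounds for all forests\\ toward the Gy\'arf\'as--Sumner conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gy\'arf\'as--Sumner conjecture asserts that, for every forest $T$, the chromatic number of a $T$-free graph is bounded in terms of its clique number.
We prove that every $T$-free graph of order $n$ and clique number $\omega\geq 2$ has chromatic number at most $(\omega\log n)^{C\log\omega}$, where $C$ depends only on $T$.
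Thus the conjecture holds for every forest, with the quasi-polynomial bound $\omega^{O(\log\omega)}$, as soon as $\omega$ is at least a fixed positive power of $\log n$.

We also prove that a $T$-free graph with no complete $d$-partite subgraph with parts of size $t$ has chromatic number at most $(dt\log n)^{C\log d}$.
This establishes the multibounding conjecture of Nguyen, Scott and Seymour up to a polylogarithmic factor.
As a corollary, we characterize the finite families of forbidden induced subgraphs which force either a clique of size $2^{c\sqrt{\log n}}$ or a coloring with $n^{\eps}$ colors.
\end{abstract}

\section{Introduction}\label{sec1}

Graphs in this paper are finite and simple, and logarithms have base $2$.
A graph $G$ is {\it $H$-free} if no induced subgraph of $G$ is isomorphic to $H$, and it is {\it $\HH$-free} if this holds for every member $H$ of a family $\HH$.
We write $\chi(G)$, $\omega(G)$ and $\alpha(G)$ for the chromatic number, the clique number and the independence number of $G$.
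Let $K_d(t)$ be the complete $d$-partite graph whose parts all have size $t$.

A Ramsey-type problem asks which families of forbidden induced subgraphs keep a given invariant small.
Chiba and Furuya~\cite{CF} solved such problems for covers and partitions by induced stars and paths.
Their motivation was the problem for the chromatic number itself, which amounts to the following conjecture of Gy\'arf\'as~\cite{G} and Sumner~\cite{S}.

\begin{conj}\label{conj-GS}
For every forest $T$ there is a function $f$ such that $\chi(G)\leq f(\omega(G))$ for every $T$-free graph $G$.
\end{conj}

It has been verified for special trees, such as trees of radius two~\cite{KP} and two-legged caterpillars~\cite{CSS}; see the survey~\cite{SS}.
The growth of $f$ is a second central question.
Nguyen~\cite{N1} obtained a polynomial bound for the five-vertex path, whereas the bounds available for longer paths are exponential (see Oum~\cite{O}).
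Nguyen, Scott and Seymour~\cite{NSS8} proposed the following strengthening, known as the multibounding conjecture.
Its case $t=1$ is Conjecture~\ref{conj-GS}.

\begin{conj}\label{conj-multi}
For every forest $T$ and every integer $d\geq 2$ there is a polynomial $f$ such that, for all $t\geq1$, every $T$-free graph $G$ with no $K_d(t)$ subgraph satisfies $\chi(G)\leq f(t)$.
\end{conj}

They proved it for paths, and Scott, Seymour and Spirkl~\cite{SSS} proved the case $d=2$ for all forests.

For an arbitrary forest, progress has come from letting the bound depend mildly on the order $n$ of the graph.
Nguyen, Scott and Seymour~\cite{NSS} showed that $T$-free graphs of bounded clique number have chromatic number $n^{o(1)}$.
Bierbaumer and Buci\'c~\cite{BB} recently improved this to a polylogarithmic bound.
These two theorems are the closest to ours, and both concern a fixed clique number.
Our aim is to control the dependence on $\omega$ and on $t$ as well, for all forests at once.

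We do not prove Conjecture~\ref{conj-GS} or Conjecture~\ref{conj-multi}, because factors $\log n$ remain in our bounds.
For fixed $\omega$ we recover a polylogarithmic bound as in~\cite{BB}, and we claim no novelty in that case.

\subsection{Fundamental definitions}\label{sec1.1}

Let $G$ be a graph.
Its order is $|G|$, the neighborhood of a vertex $v$ is $N_G(v)$, and the subgraph induced by $X\subseteq V(G)$ is $G[X]$.
A {\it non-neighbor} of $v$ is a vertex which is different from $v$ and not adjacent to $v$.
Two disjoint sets are {\it complete} to each other if all edges between them are present.

For an integer $t\geq1$ and a set $X\subseteq V(G)$, let $\kappa_t(X)$ be the largest integer $k\geq 0$ such that $G[X]$ contains $K_k(t)$ as a subgraph, not necessarily induced.
Thus $\kappa_1(X)=\omega(G[X])$, and $\kappa_t(X)=0$ exactly when $|X|<t$.
We write $\kappa_t(G)$ for $\kappa_t(V(G))$.
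The function $\kappa_t$ is monotone under inclusion, and it has the following two properties.
\begin{enumerate}[{\bf (K1)}]
\item If $X$ and $Y$ are complete to each other, then $\kappa_t(X\cup Y)\geq\kappa_t(X)+\kappa_t(Y)$.
\item If $G[X]$ has an edge and $\kappa_t(X)\leq q$, then $\kappa_t(\{v\})\leq q/2$ for every $v\in X$.
\end{enumerate}
For (K2), observe that $\kappa_t(\{v\})=0$ when $t\geq2$, and that $q\geq2$ when $t=1$.

\subsection{Main results}\label{sec1.2}

Our main theorem is the following.

\begin{thm}\label{mainthm}
For every forest $T$ there is a constant $C$ such that the following hold for every $T$-free graph $G$ of order $n\geq2$.
\begin{enumerate}[{\upshape(i)}]
\item If $\omega=\omega(G)\geq2$, then $\chi(G)\leq(\omega\log n)^{C\log\omega}$.
\item If $d\geq2$ and $t\geq1$ are integers and $G$ has no $K_d(t)$ subgraph, then $\chi(G)\leq(dt\log n)^{C\log d}$.
\end{enumerate}
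\end{thm}

Fix $k\geq1$.
By (i), every $T$-free graph with at most $2^{\omega^k}$ vertices satisfies $\chi\leq\omega^{(k+1)C\log\omega}$.
By (ii), the polynomial bound of Conjecture~\ref{conj-multi} holds for all graphs with at most $2^{t^k}$ vertices.
A bound $(\omega\log n)^C$ in (i) would imply the Erd\H{o}s--Hajnal conjecture for $T$, which was settled only recently even for paths~\cite{N2,HZZ}.

Part (i) comes from a partition theorem in which the dependence on $\omega$ is polynomial.

\begin{thm}\label{thm-half}
For every forest $T$ there is a constant $C$ such that the vertex set of every $T$-free graph of order $n$ and clique number $\omega\geq2$ can be partitioned into at most $(\omega\log n)^C$ sets, each inducing a graph of clique number at most $\omega/2$.
\end{thm}

These bounds also solve a Ramsey-type problem.

\begin{thm}\label{thm-ramsey}
For a finite family $\HH$ of non-null graphs, the following are equivalent.
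\begin{enumerate}[{\upshape(a)}]
\item Some member of $\HH$ is a forest.
\item There is $C$ such that every $\HH$-free graph $G$ of order $n$ and clique number $\omega\geq2$ satisfies $\chi(G)\leq(\omega\log n)^{C\log\omega}$.
\item For every $\eps>0$ there is $c>0$ such that every $\HH$-free graph $G$ of sufficiently large order $n$ satisfies $\omega(G)\geq2^{c\sqrt{\log n}}$ or $\chi(G)\leq n^{\eps}$.
\end{enumerate}
\end{thm}

For comparison, the classical theorem of Erd\H{o}s and Hajnal~\cite{EH} gives a clique or an independent set of size $2^{c\sqrt{\log n}}$ whenever a fixed graph is forbidden.
When a forest is forbidden, (c) raises the size of the independent set to $n^{1-\eps}$.

In Section~\ref{sec2}, we show that a nearly regular $T$-free graph has a vertex with a large set of neighbors on which $\kappa_t$ is halved (Proposition~\ref{prop-star}).
In Section~\ref{sec3}, we arrange such sets in layers and show that there are only boundedly many layers.
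This gives a large induced subgraph whose edges are covered by a few partitions with very small $\kappa_t$ (Proposition~\ref{prop-cover}).
In Section~\ref{sec4}, we deduce Theorems~\ref{mainthm}--\ref{thm-ramsey}.

Several ingredients are borrowed.
Lemma~\ref{lem-dense} adapts the use of dependent random choice for induced embeddings due to Fox and Sudakov~\cite{FS}.
The greedy embedding in Proposition~\ref{prop-star}, which avoids pairs with many common neighbors, is in the spirit of Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST} and of~\cite{NSS}.
Sampling to obtain unique neighbors is standard in conflict-free coloring, and halving the clique number is a familiar route to quasi-polynomial bounds (see~\cite{SSS4}).
What keeps the cost of one halving polynomial here is the system of ranks in Section~\ref{sec3}.

\section{Sets of neighbors with small cliques}\label{sec2}

Every forest is an induced subgraph of a tree with at least two vertices.
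We therefore fix, for the rest of the paper, a tree $T$ of order $h\geq2$.
In Sections~\ref{sec2} and~\ref{sec3}, $d$ and $t$ are positive integers and $G$ is a $T$-free graph.

We begin with dense sets.

\begin{lem}\label{lem-dense}
Let $0<\eps\leq1$ and $q\leq d$ be real numbers.
Let $W\subseteq V(G)$ be a non-empty set with $\kappa_t(W)\leq q$ which contains at least $\eps|W|^2$ ordered pairs of adjacent vertices.
Then there is $X\subseteq W$ with
$$
\kappa_t(X)\leq q/2\qquad\text{and}\qquad |X|\geq\Bigl(\frac{\eps}{4dt}\Bigr)^{5h^2+1}|W|.
$$
\end{lem}

\begin{proof}
We work in $G[W]$. Put
$$
w=|W|,\qquad\beta=\frac1{4dt},\qquad\theta=\eps\beta,\qquad\gamma=\theta^{2h^2},\qquad\delta=\theta^{5h^2}.
$$
Since $\theta\leq1/4$ and $h\geq2$, we have
\begin{equation}\label{eq-const}
\gamma\leq\eps/2,\qquad 2h\delta\leq\beta^h\gamma,\qquad 2\gamma\eps^{-h}+2h^2\delta/\eps<\theta^{h^2}.
\end{equation}
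If $\delta w<4dt$, then $\theta\delta w<1$, and by (K2) a single vertex will do for $X$.
So assume that $\delta w\geq4dt$.
Suppose for a contradiction that every subset of $W$ of size at least $\delta w$ has $\kappa_t>q/2$.

Call a vertex {\it exceptional} for a set $X\subseteq W$ if it has fewer than $\beta|X|$ non-neighbors in $X$.
We first show that
\begin{equation}\label{eq-exc}
\text{if $|X|\geq2\delta w$, then fewer than $\delta w$ vertices are exceptional for $X$.}
\end{equation}
Let $k=\lfloor q/2\rfloor+1$, and note that $k\leq d$.
If (\ref{eq-exc}) fails, then the exceptional vertices contain a copy of $K_k(t)$.
At most $kt(\beta|X|+1)\leq|X|/4+dt\leq|X|/2$ vertices of $X$ lie in this copy or have a non-neighbor in it.
The other vertices of $X$ number at least $\delta w$, so they contain a second copy of $K_k(t)$.
By (K1) we get $\kappa_t(W)\geq2k>q$, a contradiction.
This proves (\ref{eq-exc}).

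Let $\{1,\dots,a\}$ and $Q$ be the two sides of the bipartition of $T$.
Call an $a$-tuple in $W^a$ {\it poor} if its entries have fewer than $\gamma w$ common neighbors.
Let $U$ be the neighborhood of a uniformly random vertex of $W$, and let $b$ be the number of poor tuples in $U^a$.
Then $\mathbb{E}|U|^a\geq(\eps w)^a$ by convexity, and $\mathbb{E}b\leq\gamma w^a$.
Hence some outcome satisfies $|U|^a-\eps^ab/(2\gamma)\geq(\eps w)^a/2$.
We fix such a set $U$. Then
$$
|U|\geq\eps w/2\qquad\text{and}\qquad b\leq2\gamma\eps^{-h}|U|^a.
$$

Choose $x_1,\dots,x_a\in U$ uniformly and independently, and consider three events.
\begin{enumerate}[{\bf (E1)}]
\item {\it The vertices $x_1,\dots,x_a$ are distinct and pairwise non-adjacent.}

Let $U_0=U$, and let $U_i$ be the set of non-neighbors of $x_i$ in $U_{i-1}$.
Suppose that $|U_{i-1}|\geq\beta^{i-1}|U|$.
Then $|U_{i-1}|\geq2\delta w$ by (\ref{eq-const}).
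By (\ref{eq-exc}), with probability at least $\beta^{i-1}/2\geq\theta^h$, the vertex $x_i$ lies in $U_{i-1}$ and is not exceptional for it.
In that case $|U_i|\geq\beta^i|U|$.
So (E1) has probability at least $\theta^{h^2}$.

\item {\it The tuple $(x_1,\dots,x_a)$ is not poor.}

This fails with probability at most $2\gamma\eps^{-h}$.

\item {\it None of the following steps is bad.}

For each $u\in Q$, start with the set $X$ of common neighbors of the vertices $x_i$ with $i\in N_T(u)$.
For the indices $i\in\{1,\dots,a\}\setminus N_T(u)$ in increasing order, replace $X$ by the set of non-neighbors of $x_i$ in $X$.
Let $X_u$ be the final set.
A step is {\it bad} if the current set $X$ has size at least $2\delta w$ and $x_i$ is exceptional for it.
The current set is independent of $x_i$, so by (\ref{eq-exc}) each step is bad with probability at most $\delta w/|U|\leq2\delta/\eps$.
Hence (E3) fails with probability at most $2h^2\delta/\eps$.
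\end{enumerate}
By (\ref{eq-const}), we can fix an outcome in which all three events occur.
For each $u\in Q$ the initial set in (E3) has size at least $\gamma w$, and $\beta^a\gamma\geq2\delta$.
Thus every step keeps at least a $\beta$-fraction of the set, and $|X_u|\geq\beta^a\gamma w$.

We now process the vertices $u\in Q$ one at a time.
We choose $x_u\in X_u$ which is not exceptional for any set $X_{u'}$ with $u'$ unprocessed, and we replace each such $X_{u'}$ by the set of non-neighbors of $x_u$ in it.
Throughout this procedure the sets have size at least $\beta^h\gamma w\geq2h\delta w$, so (\ref{eq-exc}) shows that the choice is always possible.
The vertices $x_1,\dots,x_a$ and $x_u$ $(u\in Q)$ induce a copy of $T$, which is a contradiction.
\end{proof}

We next pass from dense graphs to nearly regular ones.
For the application, we must allow additional edges which lie inside the classes of a few partitions.

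\begin{prop}\label{prop-star}
Let $M\geq1$ be an integer, and let $0<\eta\leq1$, $\Delta>0$ and $q\leq d$ be real numbers. Put
$$
\eps=\frac{\eta}{h(M+3)}\qquad\text{and}\qquad\sigma=\frac{\eps}{2}\Bigl(\frac{\eps^2}{16dt}\Bigr)^{5h^2+1}.
$$
Let $K\subseteq V(G)$ be a non-empty set with $\kappa_t(K)\leq q$, and let $F$ be a spanning subgraph of $G[K]$ all of whose degrees lie between $\eta\Delta$ and $\Delta$.
Suppose that at most $M$ partitions of $K$ are given such that
\begin{enumerate}[{\upshape(1)}]
\item every class has $\kappa_t\leq q/2$, and
\item every edge of $G[K]$ which is not in $F$ has both ends in one class of one of the partitions.
\end{enumerate}
Then there are $w\in K$ and $X\subseteq N_F(w)$ with $|X|\geq\sigma\Delta$ and $\kappa_t(X)\leq q/2$.
\end{prop}

\begin{proof}
Add the partition into singletons to the list.
By (K2), condition (1) still holds.
If some vertex has at least $\eps\Delta$ neighbors in $F$ inside one class, then these neighbors form the required set.
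So we may assume that
\begin{equation}\label{eq-class}
\text{$|N_F(w)\cap Y|<\eps\Delta$ for every $w\in K$ and every class $Y$.}
\end{equation}

For $v\in K$, let $B(v)=\{y\in K:|N_F(y)\cap N_F(v)|\geq\eps\Delta\}$.
Suppose that $|N_F(w)\cap B(v)|\geq\eps\Delta$ for some $v,w\in K$, possibly equal.
The set $W=N_F(v)\cup N_F(w)$ satisfies $\eps\Delta\leq|W|\leq2\Delta$.
It contains at least $\eps^2\Delta^2\geq(\eps^2/4)|W|^2$ ordered pairs of adjacent vertices.
By Lemma~\ref{lem-dense}, it has a subset of size at least $2\sigma\Delta$ with $\kappa_t\leq q/2$.
At least half of this subset lies in $N_F(v)$ or in $N_F(w)$, and we are done.
So we may also assume that
\begin{equation}\label{eq-B}
\text{$|N_F(w)\cap B(v)|<\eps\Delta$ for all $v,w\in K$.}
\end{equation}

We embed $T$ as an induced subgraph of $F$, starting from any vertex and adding one leaf at a time.
We maintain that any two embedded vertices lie in no common class and have fewer than $\eps\Delta$ common neighbors in $F$.
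To attach a new leaf to an embedded vertex $w$, we need a vertex of $N_F(w)$ which avoids
\begin{itemize}
\item the at most $M+1$ classes containing $v$, for each embedded vertex $v$,
\item the set $B(v)$, for each embedded vertex $v$, and
\item the set $N_F(v)$, for each embedded vertex $v\neq w$.
\end{itemize}
By (\ref{eq-class}), (\ref{eq-B}) and the maintained property, each of these sets contains fewer than $\eps\Delta$ vertices of $N_F(w)$.
In total, fewer than $h(M+3)\eps\Delta=\eta\Delta$ vertices are excluded, so a suitable vertex exists.

No two vertices of the resulting copy of $T$ lie in a common class.
By (2), the copy is therefore induced in $G$, a contradiction.
\end{proof}

\section{Covering the edges by a few partitions}\label{sec3}

Fix a positive integer $r$ with $2^r\geq4hr$, and let $M=hr$.
Both numbers depend only on $T$, and
\begin{equation}\label{eq-Mr}
M/2^r\leq1/4.
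\end{equation}
This section is devoted to the following proposition.

\begin{prop}\label{prop-cover}
There is a constant $c$, depending only on $T$, with the following property.
Let $\Lambda\geq2$, and let $G$ be a non-null $T$-free graph with maximum degree at most $\Lambda$ and $\kappa_t(G)\leq d$.
Put $L=2dt\log\Lambda$.
Then there are a set $S\subseteq V(G)$ with $|S|\geq|G|/L^c$ and at most $M$ partitions of $S$ such that
\begin{enumerate}[{\upshape(i)}]
\item every class has $\kappa_t\leq d/2^r$, and
\item every edge of $G[S]$ has both ends in one class of one of the partitions.
\end{enumerate}
\end{prop}

\noindent{\it Proof of Proposition~\ref{prop-cover}.}\quad
A {\it layering of length $j\geq0$} consists of non-empty sets $V(G)=D_0\supseteq D_1\supseteq\dots\supseteq D_j$, sets $Z_i\subseteq D_{i-1}\setminus D_i$ and {\it ranks} $\rho_i\in\{1,\dots,r\}$ $(1\leq i\leq j)$ which satisfy the following conditions.
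\begin{enumerate}[{\bf (L1)}]
\item For $1\leq i\leq j$, every $y\in D_i$ has exactly one neighbor $p_i(y)$ in $Z_i$.
The non-empty fibers of the map $p_i\colon D_i\to Z_i$ are called the {\it $i$-cells}.
\item Every $i$-cell has $\kappa_t\leq d/2^{\rho_i}$.
\item If $1\leq i<i'\leq j$ and $\rho_i\geq\rho_{i'}$, then no $i$-cell meets both $Z_{i'}$ and $D_{i'}$.
\end{enumerate}
We also put $\rho_0=0$ and regard $D_0$ as the only $0$-cell.
Then (L2) holds for $i=0$ too.
Each set $Z_i$ is non-empty by (L1).

\begin{claim}\label{cl-short}
Every layering has length less than $M$.
\end{claim}

\begin{proof}
Otherwise there are $h$ indices $1\leq i_1<\dots<i_h$ of the same rank.
Number the vertices of $T$ as $u_1,\dots,u_h$ so that, for each $k<h$, the vertex $u_k$ has exactly one neighbor $u_{\pi(k)}$ with $\pi(k)>k$.
Choose $x_h\in Z_{i_h}$, and for $k=h-1,\dots,1$ let
$$
x_k=p_{i_k}(x_{\pi(k)})\in Z_{i_k}.
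$$
This is well defined because $Z_{i_l}\subseteq D_{i_k}$ whenever $l>k$.
The vertices $x_1,\dots,x_h$ are distinct.

Fix $k<h$.
If $k<l<l'$, then $x_l\in Z_{i_l}$ and $x_{l'}\in D_{i_l}$, so (L3) gives $p_{i_k}(x_l)\neq p_{i_k}(x_{l'})$.
Hence $l=\pi(k)$ is the only index $l>k$ with $p_{i_k}(x_l)=x_k$.
By (L1), it is the only index $l>k$ for which $x_l$ is adjacent to $x_k$.
Thus $x_1,\dots,x_h$ induce a copy of $T$, a contradiction.
\end{proof}

Consider now a layering of length $j$, and write $D=D_j$.
Let $H$ be the graph obtained from $G[D]$ by deleting every edge which has both ends in one $i$-cell for some $i$ with $\rho_i=r$.
For the moment, assume that
\begin{equation}\label{eq-assume}
\alpha(H)<|D|/2.
\end{equation}
In the next three claims we extend the layering.
Put $\eta=1/(16ML)$, and let $\sigma$ be the number given by Proposition~\ref{prop-star} for $M$ and $\eta$.

\begin{claim}\label{cl-reg}
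There are $D^*\subseteq D$ and $\Delta\geq1$ such that $H[D^*]$ has maximum degree at most $\Delta$ and has at least $\Delta|D|/(8L)$ edges.
\end{claim}

\begin{proof}
Repeatedly delete from $H$ a vertex of maximum current degree, until no edge is left.
By (\ref{eq-assume}), more than $|D|/2$ vertices are deleted.
The degree of each, at the time of its deletion, lies in $(\Delta/2,\Delta]$ for some $\Delta\in\{1,2,4,\dots,2^{\lceil\log\Lambda\rceil}\}$.
There are at most $\log\Lambda+2\leq2L$ such values.
Hence one value $\Delta$ occurs for at least $|D|/(4L)$ deleted vertices.
Let $D^*$ be the set of vertices present just before the first of them is deleted.
Then $H[D^*]$ has maximum degree at most $\Delta$.
Each of these deletions removes more than $\Delta/2$ of its edges, which gives the claim.
\end{proof}

Assign to each edge of $H[D^*]$ an index $i\in\{0,\dots,j\}$ such that both ends lie in one $i$-cell, with $\rho_i$ as large as possible.
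By the definition of $H$, this rank is less than $r$.
By Claim~\ref{cl-short}, there are at most $M$ indices.
So some index $i^*$ is assigned to at least $\Delta|D|/(8ML)=2\eta\Delta|D|$ edges. Put
$$
\rho=\rho_{i^*}\qquad\text{and}\qquad I=\{i:1\leq i\leq j,\ \rho_i>\rho\}.
$$
Then $\rho<r$, so $I$ contains every index of rank $r$.

Let $F$ be the graph on $D^*$ formed by the edges of $G$ whose ends lie in the same $i^*$-cell and lie in different $i$-cells for every $i\in I$.
Then $F$ is a subgraph of $H[D^*]$ with at least $2\eta\Delta|D|$ edges.

\begin{claim}\label{cl-stars}
There are pairwise disjoint sets $\{w_1\},\dots,\{w_m\},X_1,\dots,X_m\subseteq D^*$ such that
\begin{enumerate}[{\upshape(1)}]
\item $X_a\subseteq N_F(w_a)$, $|X_a|\geq\sigma\Delta$ and $\kappa_t(X_a)\leq d/2^{\rho+1}$ for each $a$, and
\item $|X_1|+\dots+|X_m|\geq\eta|D|/2$.
\end{enumerate}
\end{claim}

\begin{proof}
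Take such a family satisfying (1) with $m\geq0$ as large as possible.
Let $R$ be the set of vertices of $D^*$ which it does not use.

Suppose that $F[R]$ has at least $\eta\Delta|D|$ edges.
By repeatedly deleting vertices of degree less than $\eta\Delta$ and then taking a component, we find a non-empty set $K\subseteq R$ such that $F[K]$ is connected and has minimum degree at least $\eta\Delta$.
The set $K$ lies in one $i^*$-cell, so $\kappa_t(K)\leq d/2^{\rho}$.
Every edge of $G[K]$ which is not in $F$ has both ends in one $i$-cell for some $i\in I$.
These cells have $\kappa_t\leq d/2^{\rho+1}$.
Hence Proposition~\ref{prop-star} applies to $F[K]$, with $q=d/2^{\rho}$ and the partitions of $K$ given by the $i$-cells for $i\in I$.
It yields one more pair $(w_{m+1},X_{m+1})$, contrary to the choice of $m$.

Thus more than $\eta\Delta|D|$ edges of $F$ have an end outside $R$.
Since $F$ has maximum degree at most $\Delta$, we obtain
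$$
\eta|D|<|D^*\setminus R|=\sum_{a}(|X_a|+1)\leq2\sum_a|X_a|,
$$
which is (2).
\end{proof}

\begin{claim}\label{cl-extend}
The layering extends to a layering of length $j+1$ with $|D_{j+1}|\geq\eta^2\sigma|D|/4^{M+3}$.
\end{claim}

\begin{proof}
By Claim~\ref{cl-stars}(1), we have $m\leq|D|/(\sigma\Delta)$.
So at most $m\Delta\leq|D|/\sigma$ edges of $H[D^*]$ are incident with $\{w_1,\dots,w_m\}$.
Call a vertex of $X_1\cup\dots\cup X_m$ {\it light} if at most $4/(\eta\sigma)$ of the vertices $w_a$ are adjacent to it in $H$.
At most $\eta|D|/4$ vertices of this union are not light.
By Claim~\ref{cl-stars}(2), at least $\eta|D|/4$ are light.

Mark each $w_a$ with probability $\eta\sigma/8$.
For each $i\in I$, color each $i$-cell red or blue with equal probability.
All these choices are independent.
Call a vertex of $D$ {\it red} (resp. {\it blue}) if, for every $i\in I$, its $i$-cell is red (resp. blue).
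When $I=\emptyset$, every vertex has both properties.
Let $Z_{j+1}$ be the set of marked red vertices $w_a$.
Let $D_{j+1}$ be the set of light vertices $y$ such that, for the index $a$ with $y\in X_a$,
\begin{itemize}
\item $w_a\in Z_{j+1}$,
\item $y$ is blue, and
\item no neighbor of $y$ in $H$ other than $w_a$ is marked.
\end{itemize}

Let $y\in X_a$ be light.
Since $yw_a\in E(F)$, the vertices $y$ and $w_a$ lie in different $i$-cells for every $i\in I$.
So the probability that $w_a$ is red and $y$ is blue is $4^{-|I|}\geq4^{-M}$.
The third condition fails with probability at most $\frac{4}{\eta\sigma}\cdot\frac{\eta\sigma}{8}=\frac12$, and it is independent of the first two.
Hence $y\in D_{j+1}$ with probability at least $\eta\sigma/4^{M+2}$.
We fix an outcome with $|D_{j+1}|\geq\eta^2\sigma|D|/4^{M+3}$, and put $\rho_{j+1}=\rho+1\leq r$.

Clearly $Z_{j+1}\subseteq D\setminus D_{j+1}$.
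For $i\in I$, the $i$-cells meeting $Z_{j+1}$ are red and those meeting $D_{j+1}$ are blue.
The set $I$ consists exactly of the indices $i\leq j$ with $\rho_i\geq\rho_{j+1}$, so (L3) holds.

Since $I$ contains every index of rank $r$, it also follows that every edge of $G$ between $Z_{j+1}$ and $D_{j+1}$ belongs to $H$.
Therefore $w_a$ is the only neighbor in $Z_{j+1}$ of a vertex $y\in X_a\cap D_{j+1}$, and (L1) holds.
Finally, each $(j+1)$-cell is contained in some $X_a$, so (L2) holds.
\end{proof}

We have $L\geq2$ and $L\geq dt$.
Hence $\eta^2\sigma/4^{M+3}\geq L^{-c_0}$ for a constant $c_0>0$ depending only on $T$.
Among the layerings with $|D_i|\geq|D_{i-1}|/L^{c_0}$ for all $i\geq1$, choose one of maximum length $j$.
It exists, and $j<M$, by Claim~\ref{cl-short}.

By Claim~\ref{cl-extend}, assumption (\ref{eq-assume}) fails for this layering.
So its graph $H$ has an independent set $S$ with
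$$
|S|\geq|D_j|/2\geq|G|/L^{c_0M+1}.
$$
For each $i$ with $\rho_i=r$, the $i$-cells define a partition of $S$.
These partitions satisfy (i) by (L2), and they satisfy (ii) by the definition of $H$.
This proves Proposition~\ref{prop-cover}.\qed

\section{Proof of main results}\label{sec4}

We use the following elementary observation twice.
Let $G$ have order $n\geq2$, and let $A\geq1$.
Suppose that every non-empty set $X\subseteq V(G)$ has a subset of size at least $|X|/A$ with a certain property.
By removing such subsets repeatedly, we partition $V(G)$ into at most
\begin{equation}\label{eq-greedy}
A\ln n+1\leq2A\log n
\end{equation}
sets with that property.

\begin{proof}[Proof of Theorem~\ref{thm-half}]
Let $G$ be a $T$-free graph of order $n$ and clique number $\omega\geq2$, and let $X\subseteq V(G)$ be non-empty.
Apply Proposition~\ref{prop-cover} to $G[X]$ with $t=1$, $d=\omega$ and $\Lambda=n$.
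We obtain a set $S\subseteq X$ of size at least $|X|/(2\omega\log n)^c$, together with its partitions.

Let $Y\subseteq S$ be a clique with $|Y|\geq2$, and let $v\in Y$.
By Proposition~\ref{prop-cover}(ii), the at most $M$ classes containing $v$ cover $Y$.
By Proposition~\ref{prop-cover}(i) and (\ref{eq-Mr}), we get $|Y|\leq M\omega/2^r\leq\omega/4$.
Hence $\omega(G[S])\leq\max\{1,\omega/4\}\leq\omega/2$.
The theorem now follows from (\ref{eq-greedy}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
For (i), apply Theorem~\ref{thm-half} to $G$, then to each part which still contains an edge, and so on.
After at most $\log\omega$ rounds every part is independent.
Each round multiplies the number of parts by at most $(\omega\log n)^C$, which gives (i).

For (ii), let $G'$ be a non-null induced subgraph of $G$ with $\kappa_{t'}(G')\leq d'$, where $d'$ and $t'$ are positive integers.
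Let $S$ and its partitions be given by Proposition~\ref{prop-cover} for $G'$, $d'$, $t'$ and $\Lambda=n$.
We show that
\begin{enumerate}[{\bf (S1)}]
\item if $d'\geq2$, then $\kappa_{Mt'}(S)\leq\lfloor d'/2\rfloor$, and
\item if $d'=1$, then $\alpha(G[S])\geq|S|/(Mt'+1)$.
\end{enumerate}

For (S1), suppose that $G[S]$ contains $K_k(Mt')$ with $k\geq2$, and fix a vertex $v$ in the first part.
Each of the other $k-1$ parts is covered by the at most $M$ classes containing $v$.
So it has at least $t'$ vertices in one of them.
Some class occurs in this way for at least $(k-1)/M$ parts, and this class has $\kappa_{t'}\geq(k-1)/M$.
By (\ref{eq-Mr}), we get $k-1\leq Md'/2^r\leq d'/4$.
Thus $k\leq1+\lfloor d'/4\rfloor\leq\lfloor d'/2\rfloor$, and (S1) follows.

If $d'=1$, then every class has $\kappa_{t'}=0$, that is, fewer than $t'$ vertices.
Hence $G[S]$ has maximum degree at most $Mt'$, and (S2) follows.

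Now let $X\subseteq V(G)$ be non-empty, and start with $G'=G[X]$ and $(d',t')=(d-1,t)$.
While $d'\geq2$, use (S1) to replace $(G',d',t')$ by $(G[S],\lfloor d'/2\rfloor,Mt')$.
When $d'=1$, use (S2).
Proposition~\ref{prop-cover} is applied at most $1+\log d$ times.
Throughout, $t'\leq M^{\log d}t=d^{\log M}t$, and so both $2d't'\log n$ and $Mt'+1$ are at most $(dt\log n)^{2+2\log M}$.
Therefore $X$ contains an independent set of size at least $|X|/(dt\log n)^{C'\log d}$, where $C'$ depends only on $T$.
Together with (\ref{eq-greedy}), this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ramsey}]
Theorem~\ref{mainthm}(i) shows that (a) implies (b).

Assume (b), where we may take $C>0$.
Given $\eps>0$, choose $c>0$ with $2Cc^2\leq\eps$.
If $2\leq\omega(G)<2^{c\sqrt{\log n}}$ and $n$ is sufficiently large, then
$$
\log\chi(G)\leq Cc\sqrt{\log n}\,\bigl(c\sqrt{\log n}+\log\log n\bigr)\leq2Cc^2\log n\leq\eps\log n.
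$$
The case $\omega(G)=1$ is trivial, so (c) holds.

Finally, suppose that every member of $\HH$ contains a cycle.
Let $g\geq3$ be an upper bound for the orders of the members of $\HH$.
By a theorem of Erd\H{o}s~\cite{E}, there are $\eps>0$ and graphs of arbitrarily large order $n$ with girth greater than $g$ and chromatic number greater than $n^{\eps}$.
These graphs are $\HH$-free and triangle-free, so (c) fails.
\end{proof}

If a complete multipartite graph is also forbidden as an induced subgraph, the dependence on $\omega$ becomes polynomial.

\begin{cor}\label{cor-multi}
For every forest $T$ and every complete multipartite graph $J$ there is a constant $C$ such that every $\{T,J\}$-free graph $G$ of order $n$ and clique number $\omega\geq2$ satisfies $\chi(G)\leq(\omega\log n)^C$.
\end{cor}

\begin{proof}
Choose $d\geq2$ and $s\geq1$ such that $J$ is an induced subgraph of $K_d(s)$, and let $t=(\omega+1)^s$.
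By the Erd\H{o}s--Szekeres bound for Ramsey numbers, any $t$ vertices of $G$ contain an independent set of size $s$.
So a $K_d(t)$ subgraph of $G$ would contain an induced $K_d(s)$, and hence an induced $J$.
Theorem~\ref{mainthm}(ii) now gives the bound.
\end{proof}

\begin{remark}
\upshape
Apart from the single factor in (\ref{eq-greedy}), the logarithm enters only through the pigeonhole argument on degrees in Claim~\ref{cl-reg}.
In particular, the proof of Theorem~\ref{mainthm}(ii) shows that a $T$-free graph $G$ with no $K_d(t)$ subgraph and with maximum degree at most $\Lambda\geq2$ satisfies $\alpha(G)\geq|G|/(dt\log\Lambda)^{C\log d}$.
Removing both logarithms would prove Conjectures~\ref{conj-GS} and~\ref{conj-multi}, the first with a quasi-polynomial function $f$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} M.~Bierbaumer and M.~Buci\'c, Polylogarithmic bound for the Gy\'arf\'as--Sumner conjecture, arXiv:2611.06699.

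\bibitem{CF} S.~Chiba and M.~Furuya, Ramsey-type problems on induced covers and induced partitions toward the Gy\'arf\'as--Sumner conjecture, arXiv:2205.14466.

\bibitem{CSS} M.~Chudnovsky, A.~Scott and P.~Seymour, Induced subgraphs of graphs with large chromatic number. XII. Distant stars, J. Graph Theory 92 (2019), 237--254.

\bibitem{E} P.~Erd\H{o}s, Graph theory and probability, Canad. J. Math. 11 (1959), 34--38.

\bibitem{EH} P.~Erd\H{o}s and A.~Hajnal, Ramsey-type theorems, Discrete Appl. Math. 25 (1989), 37--52.

\bibitem{FS} J.~Fox and B.~Sudakov, Density theorems for bipartite graphs and related Ramsey-type results, Combinatorica 29 (2009), 153--196.

\bibitem{G} A.~Gy\'arf\'as, On Ramsey covering-numbers, in: Infinite and Finite Sets, Vol.~II, North-Holland, 1975, 801--816.

\bibitem{HZZ} S.~Huang, Y.~Zhou and Y.~Zhou, The Erd\H{o}s--Hajnal property for paths, arXiv:2611.01963.

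\bibitem{HMST} Z.~Hunter, A.~Milojevi\'c, B.~Sudakov and I.~Tomon, K\H{o}v\'ari--S\'os--Tur\'an theorem for hereditary families, J. Combin. Theory Ser. B (2025).

\bibitem{KP} H.~A.~Kierstead and S.~G.~Penrice, Radius two trees specify $\chi$-bounded classes, J. Graph Theory 18 (1994), 119--129.

\bibitem{N1} T.~H.~Nguyen, Polynomial $\chi$-boundedness for excluding $P_5$, arXiv:2512.24907.

\bibitem{N2} T.~H.~Nguyen, Erd\H{o}s--Hajnal for excluding paths, arXiv:2610.24887.

\bibitem{NSS8} T.~Nguyen, A.~Scott and P.~Seymour, Polynomial bounds for chromatic number. VIII. Excluding a path and a complete multipartite graph, J. Graph Theory (2024).

\bibitem{NSS} T.~Nguyen, A.~Scott and P.~Seymour, Trees and near-linear stable sets, Combinatorica (2025).

\bibitem{O} S.~Oum, Coloring graphs with no long induced path, arXiv:2609.08847.

\bibitem{SS} A.~Scott and P.~Seymour, A survey of $\chi$-boundedness, J. Graph Theory 95 (2020), 473--504.

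\bibitem{SSS} A.~Scott, P.~Seymour and S.~Spirkl, Polynomial bounds for chromatic number. I. Excluding a biclique and an induced tree, J. Graph Theory 102 (2023), 458--471.

\bibitem{SSS4} A.~Scott, P.~Seymour and S.~Spirkl, Polynomial bounds for chromatic number. IV. A near-polynomial bound for excluding the five-vertex path, Combinatorica 43 (2023), 845--852.

\bibitem{S} D.~P.~Sumner, Subtrees of a graph and chromatic number, in: The Theory and Applications of Graphs, Wiley, 1981, 557--576.

\end{thebibliography}

\end{document}
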